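\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\GA}{{\rm GA}}
\newcommand{\TA}{{\rm TA}}
\newcommand{\PA}{{\rm PA}}
\newcommand{\Af}{{\rm Aff}}
\newcommand{\id}{{\rm id}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pri}{\smallsetminus}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The threshold for co-tameness in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edo and Lewis proved that, in characteristic zero and dimension $n\ge3$, every non-affine $3$-triangular automorphism is co-tame, and that $3$ is optimal when $n=3$. We show that $3$ is optimal for every $n\ge 3$, and that beyond it co-tameness fails generically: if $m\ge4$ and $d\ge 7n+4$, a general $m$-triangular automorphism with factors of degree at most $d$ generates a free product with the affine group. The same holds for four or more general elementary maps separated by arbitrary non-parabolic automorphisms. We also show that Bodnarchuk's theorem on biparabolic maps is optimal in every dimension. The main tool is a lower bound for the degree of the difference between a general polynomial and an algebraic function.
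\end{abstract}

\section{Introduction}

Let $\K$ be a field of characteristic zero and let $n\ge3$. We write $\GA_n(\K)$ for the group of polynomial automorphisms of $\A^n_\K$, and $\Af_n(\K)$ and $\TA_n(\K)$ for its affine and tame subgroups. Following Edo \cite{E}, an automorphism $\phi$ is \emph{co-tame} if $\langle\Af_n(\K),\phi\rangle\supset\TA_n(\K)$. It is \emph{$m$-triangular} if
$$\phi=\alpha_0\tau_1\alpha_1\cdots\tau_m\alpha_m$$
with the $\alpha_i$ affine and the $\tau_i$ triangular. We define \emph{$m$-elementary} and \emph{$m$-parabolic} maps in the same way (see sections \ref{sec:pa} and \ref{sec:para}).

Short products tend to be co-tame. Derksen found the first example, $(x_1+x_2^2,x_2,\ldots,x_n)$ (see \cite[Theorem 5.2.1]{vdE}). Bodnarchuk \cite{B} proved that all non-affine $2$-parabolic maps are co-tame, and Edo and Lewis \cite{EL2} proved the same for $3$-triangular maps. In the other direction, Edo and Lewis constructed automorphisms of $\A^3$ that are not co-tame, first $6$-triangular \cite{EL1} and then $4$-triangular \cite{EL2}, and Yasuda \cite{Y} found a wild one. These constructions rest on computations in three variables, and they leave open how far the positive results extend when $n\ge4$. Our first theorem answers this.

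\begin{theorem}\label{mt1}
Let $n\ge3$ and $m\ge1$.
\begin{enumerate}
\item[(a)] All non-affine $m$-triangular automorphisms of $\A^n_\K$ are co-tame if and only if $m\le3$. The same is true of $m$-elementary automorphisms.
\item[(b)] All non-affine $m$-parabolic automorphisms of $\A^n_\K$ are co-tame if and only if $m\le2$.
\end{enumerate}
\end{theorem}

The ``if'' parts are the results just quoted. The ``only if'' parts all come from one automorphism, whose degree is bounded independently of $n$ (Theorem \ref{thm:example}).

We next show that failure at $m=4$ is typical, which is new also for $n=3$. Call $\phi$ \emph{free} if the homomorphism $\Af_n(\K)*\Z\to\GA_n(\K)$ that is the inclusion on $\Af_n(\K)$ and sends $1\in\Z$ to $\phi$ is injective. A free automorphism is neither affine nor co-tame (Lemma \ref{lem:free}).

\begin{theorem}\label{mt2}
Let $n\ge3$, $m\ge4$ and $d\ge7n+4$. For general affine maps $\alpha_0,\ldots,\alpha_m$ and general triangular maps $\tau_1,\ldots,\tau_m$ of degree at most $d$, the automorphism $\alpha_0\tau_1\alpha_1\cdots\tau_m\alpha_m$ is free.
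\end{theorem}

Here ``general'' refers to all $\K$-points of a dense Zariski open subset of the space of tuples. This space is open in an affine space, so such points exist over every $\K$.

In fact only the last components of the $\tau_i$ need to vary, and the maps between them may be arbitrary. For $P\in\K[x_1,\ldots,x_{n-1}]$, put $\ep_P=(x_1,\ldots,x_{n-1},x_n+P)$.

\begin{theorem}\label{mt3}
Let $n\ge3$, $m\ge4$ and $d\ge7n+4$. Let $g_0,\ldots,g_m\in\GA_n(\K)$, where none of $g_1,\ldots,g_{m-1}$ is parabolic. For general $P_1,\ldots,P_m$ of degree at most $d$, the automorphism
\begin{equation}\label{eq:phi}
\phi=g_0\,\ep_{P_1}\,g_1\,\ep_{P_2}\cdots g_{m-1}\,\ep_{P_m}\,g_m
\end{equation}
is free.
\end{theorem}

The $g_i$ need not be tame, and the bound on $d$ does not depend on their degrees. The hypothesis on them only prevents two neighbouring elementary factors from merging into one. We do not claim that $7n+4$ is the best bound.

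As in \cite{EL1}, we conjugate an affine map by successive factors of $\phi$ until it stops commuting with them, and then follow degrees along a word. We show that an affine letter can disturb at most two elementary factors at each end of $\phi$. When $m\ge4$ the two ends do not overlap, so any relation can be put in a simple normal form. Such a relation yields a periodic sequence of positive integers $\delta_j$ with $\max(\delta_{j-1},\delta_{j+1})\ge2\delta_j$, which is impossible.

This argument is carried out in section \ref{sec:families}. It relies on a degree estimate proved in section \ref{sec:estimate}, which combines a dimension count with the Jacobian inequality of Shestakov and Umirbaev \cite{SU}, in the form given by Kuroda \cite{K} and V\'en\'ereau \cite{V}. Section \ref{sec:example} proves Theorem \ref{mt1} and does not use that estimate.

\subsection{Polynomial automorphisms}\label{sec:pa}

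We set $k=n-1$ and $x'=(x_1,\ldots,x_k)$. An automorphism is a tuple $F=(F_1,\ldots,F_n)$ of polynomials, and the $i$-th component of a product $gF$ is $g_i(F_1,\ldots,F_n)$. We use the following notation.
\begin{itemize}
\item $\delta(F)=\max(\deg F_1,\ldots,\deg F_k)\ge1$. The last component is omitted.
\item $F$ is \emph{triangular} if $F_i\in\K^*x_i+\K[x_1,\ldots,x_{i-1}]$ for all $i$.
\item $E=\{\ep_P\mid P\in\K[x']\}$ is the abelian group of \emph{elementary} maps.
\item $\pi$ is the transposition of $x_{n-1}$ and $x_n$.
\item $V_d$ is the affine space of polynomials of degree at most $d$ in $k$ variables, and $V_d(C)$ is the set of those with coefficients in $C$.
\end{itemize}
Varieties are defined over $\K$ and reduced, but may be reducible. The variety $\Af_n$ has dimension $n^2+n$.

\begin{lemma}\label{lem:free}
A free automorphism $\phi$ is neither affine nor co-tame.
\end{lemma}
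\begin{proof}
Clearly $\phi$ is not affine. In a free product, the centralizer of a nontrivial element of one factor lies in that factor. The non-affine tame map $\ep_{x_1^2}$ commutes with the translation $\ep_1$, so it does not belong to $\langle\Af_n(\K),\phi\rangle$.
\end{proof}

\subsection{Parabolic automorphisms}\label{sec:para}

The group $\PA_n(\K)$ of \emph{parabolic} automorphisms consists of the maps $(\sigma,ax_n+r)$ with $\sigma\in\GA_k(\K)$, $a\in\K^*$ and $r\in\K[x']$. It contains all triangular maps. Such a map lies in $E$ exactly when $(\sigma,a)=(\id,1)$.

\begin{lemma}\label{lem:para}
Let $g\in\GA_n(\K)$.
\begin{enumerate}
\item[(a)] $g$ is parabolic if and only if its first $k$ components lie in $\K[x']$.
\item[(b)] If $g$ is not parabolic, then $gEg^{-1}\cap E=\{\id\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $g=(\sigma,g_n)$ with $\sigma\in\K[x']^k$. Then $\partial g_n/\partial x_n$ divides the Jacobian determinant of $g$, so $g_n=ax_n+r$. Thus $g\ep_c=\ep_{ac}g$ for all $c\in\K$. Hence the first $k$ components of $g^{-1}$ also lie in $\K[x']$, and they invert $\sigma$.

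(b) If $g\ep_P=\ep_Qg$ with $P\ne0$, then the first $k$ components of $g$ are invariant under $x_n\mapsto x_n+jP$ for every $j\in\Z$. They therefore lie in $\K[x']$.
\end{proof}

\section{Families of automorphisms that are not co-tame}\label{sec:families}

\subsection{Known results}

We quote the following results. They are used only for the positive statements in Theorem \ref{mt1} and in the final remark.

\begin{theorem}\label{thm:known}
Let $n\ge3$. Each of the following conditions implies that $\phi\in\GA_n(\K)$ is affine or co-tame.
\begin{enumerate}
\item[(a)] {\rm(Bodnarchuk \cite{B})} $\phi$ is $2$-parabolic.
\item[(b)] {\rm(Edo--Lewis \cite{EL2})} $\phi$ is $3$-triangular.
\item[(c)] {\rm(Edo--Lewis \cite{EL2})} $\phi^{-1}\ep_c\phi$ is affine for every $c\in\K$.
\item[(d)] {\rm(Edo--Lewis \cite{EL2})} $\phi=\psi^{-1}\alpha^{-1}\tau\alpha\psi$ with $\psi$ parabolic, $\alpha$ linear and $\tau$ triangular.
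\end{enumerate}
\end{theorem}

\subsection{A normal form for relations}\label{sec:normal}

In this section $\phi$ is given by \eqref{eq:phi}, with $m\ge4$, with $g_1,\ldots,g_{m-1}$ not parabolic, and with arbitrary $P_i$. Write $\phi=\lambda^{-1}\chi\rho$, where
$$\lambda=\ep_{-P_2}\,g_1^{-1}\,\ep_{-P_1}\,g_0^{-1},\qquad
\rho=\ep_{P_{m-1}}\,g_{m-1}\,\ep_{P_m}\,g_m,$$
$$\chi=g_2\,[\ep_{P_3}]\,g_3\cdots[\ep_{P_{m-2}}]\,g_{m-2}.$$
For $m=4$ this means $\chi=g_2$. Square brackets only serve to mark certain factors.

A \emph{junction} is a product $\omega\alpha\tilde\omega^{-1}$ with $\omega,\tilde\omega$ among the two words $\lambda,\rho$ and $\alpha\in\Af_n(\K)$, where $\alpha\ne\id$ if $\omega=\tilde\omega$. Name the four displayed factors of these words by $\omega=\eta\beta\ep g$ and $\tilde\omega=\tilde\eta\tilde\beta\tilde\ep\tilde g$. Put $\gamma=g\alpha\tilde g^{-1}$ and $\gamma^*=\beta\gamma\beta^{-1}$.

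If $\omega=\tilde\omega$ and $\gamma\in E$, then $\gamma\ne\id$ commutes with $\ep$, and $\gamma^*\notin E$ by Lemma \ref{lem:para}(b). So every junction can be written in one of four ways:
\begin{enumerate}
\item[(J1)] $[\eta]\,\beta\,[\ep]\,\gamma\,[\tilde\ep^{-1}]\,\tilde\beta^{-1}\,[\tilde\eta^{-1}]$, if $\gamma$ is not parabolic;
\item[(J2)] $[\eta]\,\beta\,[\ep\gamma\tilde\ep^{-1}]\,\tilde\beta^{-1}\,[\tilde\eta^{-1}]$, if $\gamma$ is parabolic and either $\omega\ne\tilde\omega$ or $\gamma\notin E$;
\item[(J3)] $[\eta]\,\gamma^*\,[\eta^{-1}]$, if $\omega=\tilde\omega$, $\gamma\in E$ and $\gamma^*$ is not parabolic;
\item[(J4)] $[\eta\gamma^*\eta^{-1}]$, if $\omega=\tilde\omega$, $\gamma\in E$ and $\gamma^*$ is parabolic.
\end{enumerate}
In these expressions and in $\chi^{\pm1}$, we call the bracketed factors \emph{blocks} and the other factors \emph{links}. No link is parabolic.

\begin{lemma}\label{lem:normal}
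If $\phi$ is not free, there is a relation
\begin{equation}\label{eq:rel}
\psi_qh_q\cdots\psi_1h_1=\id\qquad(q\ge1)
\end{equation}
with blocks $\psi_j$ and links $h_j$, whose left side is an alternating product of junctions, written as in {\rm(J1)--(J4)}, and factors $\chi^{\pm1}$.
\end{lemma}
\begin{proof}
A nontrivial element of the kernel of $\Af_n(\K)*\Z\to\GA_n(\K)$ is not conjugate into $\Af_n(\K)$. Reducing it cyclically gives $\phi^{e_1}\alpha_1\cdots\phi^{e_l}\alpha_l=\id$, where $l\ge1$, $e_i=\pm1$, and $\alpha_i\ne\id$ whenever $e_{i+1}=-e_i$ (indices modulo $l$). Substitute $\phi=\lambda^{-1}\chi\rho$ and permute cyclically. Each junction begins and ends with a block, while $\chi^{\pm1}$ begins and ends with a link.
\end{proof}

We record two features of \eqref{eq:rel}, reading indices modulo $q$.

First, consecutive junctions are separated by $\chi^{\pm1}$. Hence each \emph{triple} $(h_{j+1},\psi_j,h_j)$ is given by one of finitely many formulas in the $g_i$, the $\ep_{P_i}$ and a single affine map $\alpha$. The formulas for the links, and for $\gamma$ and $\gamma^*$, do not involve the $P_i$.

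Second, each block has the form $\psi=\ep_{Q}\,(\sigma,ax_n+r_0)\,\ep_{\kappa P_i}$ for some $i$ and some $\kappa=\pm1$, where the middle factor is $\id$, $\gamma$ or $\gamma^*$. There are two possibilities.
\begin{itemize}
\item $Q=0$, or $Q=\pm P_j$ with $j\ne i$. We then put $c=0$ and $r=r_0+Q(\sigma)$.
\item $Q=-\kappa P_i$ and $(\sigma,a)\ne(\id,1)$. We then put $c=1/a$ and $r=r_0$.
\end{itemize}
In both cases
\begin{equation}\label{eq:block}
\psi=\bigl(\sigma,\ ax_n+\kappa a\,(P_i-cP_i(\sigma))+r\bigr),\qquad(\sigma,c)\ne(\id,1),
\end{equation}
and the formulas for $\sigma,a,c,r$ do not involve $P_i$. The inverse of a block has the same description, possibly with another index $i$.

\subsection{General $m$-triangular maps are not co-tame}\label{sec:general}

We need degrees of algebraic functions. Let $\Omega$ be the field of Puiseux series in $t^{-1}$ over an algebraic closure of $\K(\xi_1,\ldots,\xi_n)$. It is algebraically closed. For $f\in\Omega$, let $\deg f$ be the largest exponent of $t$ in $f$, with $\deg0=-\infty$. We embed $\K[x_1,\ldots,x_n]$ in $\Omega$ by $x_j\mapsto t\xi_j$, so that $\deg$ extends the total degree. The next theorem is proved in section \ref{sec:estimate}.

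\begin{theorem}\label{thm:estimate}
Let $d\ge7n+4$, let $B$ be an irreducible variety, and let $S\subset B\times\Af_n$ be locally closed. Let $c$ be a regular function on $S$. Let $\sigma$ be a $k$-tuple of polynomials in $x'$ and $R$ a polynomial in $x',y$, all with coefficients regular on $S$. There is a closed set $Z\subsetneq B\times V_d$ with the following property.

Let $s=(b,\alpha)\in S(\K)$ and $P\in V_d(\K)$ satisfy
$$(b,P)\notin Z,\qquad R_s\ne0,\qquad(\sigma_s,c_s)\ne(\id,1).$$
Let $G=(G_1,\ldots,G_k)$ be algebraically independent elements of $\K[x_1,\ldots,x_n]$, put $\delta=\max_i\deg G_i$, and assume that all components of $\sigma_s(G)$ have degree at most $\delta$. Then every root $\theta\in\Omega$ of $R_s(G,y)$ satisfies
$$\deg\bigl(P(G)-c_sP(\sigma_s(G))-\theta\bigr)\ge(d-7n-2)\,\delta.$$
\end{theorem}

We deduce a version of Theorem \ref{mt3} with parameters.

\begin{theorem}\label{thm:family}
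Let $m\ge4$ and $d\ge7n+4$. Let $B_0$ be an irreducible affine variety and let $g_0,\ldots,g_m\in\GA_n(\K[B_0])$. There is a dense open set $U\subset B_0\times V_d^m$ such that \eqref{eq:phi} is free at every $\K$-point of $U$ at which none of $g_1,\ldots,g_{m-1}$ is parabolic.
\end{theorem}

\begin{proof}
\textbf{Step 1: the open set.} Consider the finitely many formulas for triples $(h',\psi,h)$ from section \ref{sec:normal}, together with those for the inverse triples $(h^{-1},\psi^{-1},h'^{-1})$. Fix one of them, call it $(h',\psi,h)$, and let $i$ be the index in \eqref{eq:block}. Let $B=B_0\times V_d^{m-1}$ parametrize all the data except $P_i$. Choose one of the first $k$ components $u$ of $h^{-1}$, one of the first $k$ components $w$ of $h'$, and positive integers $\nu,\nu'$.

Let $S\subset B\times\Af_n$ be the set where the middle factor of $\psi$ is parabolic, $\deg_{x_n}u=\nu$ and $\deg_{x_n}w=\nu'$. It is locally closed by Lemma \ref{lem:para}(a), and it is empty for all but finitely many $\nu,\nu'$. The functions $a^{\pm1}$ and $c$ and the coefficients of $\sigma$ and $r$ are regular on $S$. So are the coefficients of
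$$R(x',y)=\Res_{x_n}\bigl(u(x',x_n),\ w(\sigma(x'),\,ax_n+\kappa ay+r(x'))\bigr).$$
At each point of $S$ we have $R\ne0$. Indeed, up to a nonzero factor, $R$ is the product of the $w(\sigma,a\zeta+\kappa ay+r)$ over the roots $\zeta$ of $u(x',\cdot)$, and each of these has degree $\nu'$ in $y$.

Theorem \ref{thm:estimate} gives a proper closed subset of $B\times V_d=B_0\times V_d^m$. Let $U$ be the complement of the union of these subsets over the finitely many choices. Fix a $\K$-point of $U$ as in the statement.

\medskip\noindent\textbf{Step 2: an inequality for triples.} We claim that every triple $(h',\psi,h)$ and every $F\in\GA_n(\K)$ satisfy
\begin{equation}\label{eq:convex}
\max\bigl(\delta(h^{-1}F),\delta(h'\psi F)\bigr)\ge2\max\bigl(\delta(F),\delta(\psi F)\bigr).
\end{equation}
Put $\tilde F=\psi F$. Passing to the inverse triple and exchanging $F$ and $\tilde F$ does not change \eqref{eq:convex}, so we may assume $\delta(\tilde F)\le\delta(F)$. Put $G=(F_1,\ldots,F_k)$. Then $\tilde F=(\sigma(G),\tilde F_n)$.

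Since links are not parabolic, we can choose $u$ and $w$ as in Step 1 of positive degree in $x_n$. Factor
$$u(G,y)=u_0(G)\prod_{l=1}^{\nu}(y-\zeta_l)$$
over $\Omega$, and put $y=F_n$. As $u_0(G)$ is a nonzero polynomial, its degree is nonnegative. Hence some root $\zeta$ satisfies
$$\deg(F_n-\zeta)\le\tfrac1\nu\deg u(F)\le\delta(h^{-1}F).$$
In the same way, some root $\zeta'$ of $w(\sigma(G),y)$ satisfies $\deg(\tilde F_n-\zeta')\le\delta(h'\tilde F)$.

Define $\theta$ by $\zeta'=a\zeta+\kappa a\theta+r(G)$. Then $R(G,\theta)=0$, and \eqref{eq:block} gives
$$\kappa a\bigl(P_i(G)-cP_i(\sigma(G))-\theta\bigr)=(\tilde F_n-\zeta')-a(F_n-\zeta).$$
By Theorem \ref{thm:estimate}, the left side has degree at least $2\delta(F)$. This proves \eqref{eq:convex}.

\medskip\noindent\textbf{Step 3: there is no relation.} Suppose $\phi$ is not free, and take a relation \eqref{eq:rel}. Put $F^{(1)}=h_1$ and $F^{(j+1)}=h_{j+1}\psi_jF^{(j)}$. This sequence is periodic, and so is the sequence of positive integers
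$$\delta_j=\max\bigl(\delta(F^{(j)}),\delta(\psi_jF^{(j)})\bigr).$$
By \eqref{eq:convex}, $\max(\delta_{j-1},\delta_{j+1})\ge2\delta_j$ for all $j$. This fails when $\delta_j$ is maximal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mt2} and \ref{mt3}]
Theorem \ref{mt3} is the case where $B_0$ is a point.

For Theorem \ref{mt2}, write each triangular map of degree at most $d$ uniquely as $\tau_i=\tau_i^\circ\ep_{P_i}$, where $P_i\in V_d$ and $\tau_i^\circ$ is triangular of degree at most $d$ with last component in $\K^*x_n$. This identifies the parameter space with $B_0\times V_d^m$, where $B_0$ is the irreducible affine variety of tuples $(\alpha_0,\ldots,\alpha_m,\tau_1^\circ,\ldots,\tau_m^\circ)$. Take $g_i=\alpha_i\tau_{i+1}^\circ$ for $i<m$ and $g_m=\alpha_m$. Then $g_i$ is parabolic exactly when $\alpha_i$ is, which is a proper closed condition. Now apply Theorem \ref{thm:family}.
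\end{proof}

\begin{corollary}
For every $g\in\GA_n(\K)$ there is $\phi_T\in\GA_n(\K[T])$ such that $\phi_0=g$, each $g^{-1}\phi_c$ with $c\in\K$ is $4$-elementary, and $\phi_c$ is co-tame for only finitely many $c\in\K$.
\end{corollary}
\begin{proof}
Take $g_0=g$ and $g_1=\cdots=g_4=\pi$ in Theorem \ref{mt3}. Choose $(P_1,\ldots,P_4)$ in the resulting open set, and replace each $P_i$ by $TP_i$.
\end{proof}

\section{The degree estimate}\label{sec:estimate}

In this section we prove Theorem \ref{thm:estimate}. We define $Z$ by a system of equations on derivatives of order at most $7$. If the estimate fails for $P$, these equations hold approximately. We then solve them exactly after changing the coefficients of $P$ by elements of negative degree, and this forces $(b,P)\in Z$.

Let $\cO=\{f\in\Omega\mid\deg f\le0\}$, a valuation ring with maximal ideal $\fm=\{f\mid\deg f<0\}$. Since $\Omega$ contains the $x_j$, we write $\sigma$, $R$ and the elements of $V_d$ in new indeterminates $X=(X_1,\ldots,X_k)$. Put
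$$T_sf=f-c_sf(\sigma_s),\qquad L=d-7n-2,\qquad N=\binom{k+7}{7}.$$
Thus $N$ is the number of multi-indices $I\in\mathbb N^k$ with $|I|\le7$. Since $n\ge3$,
\begin{equation}\label{eq:N}
N=\frac{n(n+1)\cdots(n+6)}{7!}\ge n(n+2)\,\frac{4\cdot6\cdot7\cdot8\cdot9}{7!}>2n(n+2).
\end{equation}

\subsection{The exceptional set}

Every root of a nonzero polynomial in $y$ is a simple root of that polynomial or of one of its derivatives. Taking the union of the sets $Z$ attached to the finitely many nonzero $\partial_y^jR$, we see that it suffices to treat simple roots $\theta$. Let
$$Y=\{(s,p,y)\in S\times\A^k\times\A^1\mid R_s(p,y)=0,\ \partial_yR_s(p,y)\ne0\}.$$
The projection $Y\to S\times\A^k$ has finite fibres, so $\dim Y\le\dim B+n^2+2n-1$. Implicit differentiation of $R_s(X,y)=0$ expresses each derivative $\partial^Iy/\partial X^I$ as a regular function $y_I$ on $Y$.

Let $\Sigma$ be a set of at least $N/2$ multi-indices with $|I|\le7$. Let $W_\Sigma\subset Y\times V_d$ be the locally closed set of $(s,p,y,P)$ such that
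\begin{enumerate}
\item[(i)] the linear forms $f\mapsto\partial^I(T_sf)(p)$ on $V_d$, for $I\in\Sigma$, are independent;
\item[(ii)] $\partial^I(T_sP)(p)=y_I(s,p,y)$ for all $I\in\Sigma$.
\end{enumerate}
The nonempty fibres of $W_\Sigma\to Y$ have codimension $|\Sigma|$ in $V_d$. By \eqref{eq:N}, we get $\dim W_\Sigma<\dim(B\times V_d)$. We define $Z$ as the union of the closures of the images of the $W_\Sigma$ in $B\times V_d$. It is a proper closed subset.

\subsection{Jets}

Fix $s$ and $G$ as in Theorem \ref{thm:estimate}, and drop the subscript $s$. Choose $l$ with $\deg G_l=\delta$, and put $e=G_l\in\Omega$. Let $\Omega_G$ be the algebraic closure of $\K(G)$ in $\Omega$. The derivations $\partial/\partial G_i$ of $\K(G)$ extend uniquely to commuting derivations $D_i$ of $\Omega_G$. The following is the Jacobian inequality of \cite{SU,K,V}, applied to algebraic functions.

\begin{lemma}\label{lem:jac}
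For $f\in\Omega_G$ we have $\deg D_if\le\deg f+(k-1)\delta$.
\end{lemma}
\begin{proof}
The derivations $\partial_j=t^{-1}\partial/\partial\xi_j$, with $\partial/\partial\xi_j$ acting on the coefficients of Puiseux series, extend the $\partial/\partial x_j$ and do not increase degrees. As the $G_i$ are algebraically independent, some $k\times k$ minor $\Delta$ of $(\partial_jG_i)$ is a nonzero polynomial, so $\deg\Delta\ge0$. We have $\partial_jf=\sum_i(D_if)\,\partial_jG_i$. By Cramer's rule, $\Delta\cdot D_if$ is the same minor with $G_i$ replaced by $f$. That minor has degree at most $\deg f+(k-1)\delta$.
\end{proof}

Let $J=\Omega[z_1,\ldots,z_k]/(z_1,\ldots,z_k)^8$, an $\Omega$-algebra of dimension $N$. Let $J_\cO$ be the subring of elements with coefficients in $\cO$. We define two ring homomorphisms to $J$:
\begin{align*}
\jet(f)&=\sum_{|I|\le7}\frac{D^If}{I!}\,e^{(1-k)|I|}z^I&&(f\in\Omega_G),\\
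\widehat f&=f(G+e^{1-k}z)&&(f\in\Omega[X]).
\end{align*}
The second is $\Omega$-linear. For $f\in\K[X]$, Taylor's formula gives $\widehat f=\jet(f(G))$. Lemma \ref{lem:jac} gives
\begin{equation}\label{eq:jet}
\jet(f)\in fJ_\cO\qquad(f\in\Omega_G).
\end{equation}
Extend $T$ linearly to $\Omega[X]$, and put
$$M\colon V_d(\Omega)\to J,\quad M(f)=e^{-L}\,\widehat{Tf},\qquad\Lambda=M(V_d(\cO)).$$

\begin{lemma}\label{lem:cover}
There are $w_1,w_2\in J_\cO$ such that $J_\cO\subset w_1\Lambda+w_2\Lambda$.
\end{lemma}
\begin{proof}
We first show that for every $v\in J_\cO$ there is $f\in V_{d-1}(\cO)$ with $\widehat f=e^{L+1}v$. We have $\widehat{X_l}=e(1+e^{-k}z_l)$, and $1+e^{-k}z_l$ is a unit of $J_\cO$. Represent $v(1+e^{-k}z_l)^{8-d}$ by a polynomial $v^*\in\cO[z]$ of degree at most $7$, and take
$$f=X_l^{d-8}\,e^{-7k}\,v^*\bigl(e^{k-1}(X-G)\bigr).$$
The coefficients of $e^{k-1}(X_i-G_i)$ lie in $e^k\cO$, so $f\in V_{d-1}(\cO)$. Moreover $\widehat f=e^{d-8-7k}v=e^{L+1}v$.

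If $\sigma=\id$, then $c\ne1$ and $v=M\bigl(f/((1-c)e)\bigr)\in\Lambda$. So we may take $w_1=1$ and $w_2=0$.

Otherwise, choose $i$ with $\sigma_i\ne X_i$. We use the identity
\begin{equation}\label{eq:trick}
T(X_if)-\sigma_i\,Tf=(X_i-\sigma_i)f.
\end{equation}
The polynomial $G_i-\sigma_i(G)$ is nonzero, so its inverse lies in $\cO$. By \eqref{eq:jet}, the element $w=\jet\bigl(1/(G_i-\sigma_i(G))\bigr)$, which is the inverse of $\widehat{X_i}-\widehat{\sigma_i}$, lies in $J_\cO$. Also $\widehat{\sigma_i}\in eJ_\cO$, because $\deg\sigma_i(G)\le\delta$. Now \eqref{eq:trick} gives
$$v=e^{-1}w\,M(X_if)-e^{-1}w\,\widehat{\sigma_i}\,M(f).$$
Take $w_1=e^{-1}w$ and $w_2=-e^{-1}w\widehat{\sigma_i}$.
\end{proof}

For a set $\Sigma$ of multi-indices, let $M_\Sigma(f)\in\Omega^\Sigma$ be the vector of coefficients of the $z^I$, $I\in\Sigma$, in $M(f)$.

\begin{lemma}\label{lem:onto}
There is a set $\Sigma$ with $|\Sigma|\ge N/2$ and $M_\Sigma(V_d(\cO))\supset\cO^\Sigma$.
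\end{lemma}
\begin{proof}
Pivoting on entries of largest degree, we can diagonalize the matrix of $M$ by row and column operations that are invertible over $\cO$. So there are an $\cO$-basis $v_1,\ldots,v_N$ of $J_\cO$ and elements $\mu_i\in\Omega$ with $\Lambda=\sum_i\cO\mu_iv_i$. Order them so that $\deg\mu_i\ge0$ exactly for $i\le q$, and put $H=\sum_{i\le q}\cO v_i$. Then
$$H\subset\Lambda\subset\Omega H+\fm J_\cO.$$
By Lemma \ref{lem:cover}, $J_\cO\subset H'+\fm J_\cO$, where $H'=w_1\Omega H+w_2\Omega H$ is an $\Omega$-subspace of dimension at most $2q$. Thus $H'$ contains $N$ vectors congruent to the monomials $z^I$ modulo $\fm J_\cO$. These are linearly independent, so $2q\ge N$.

The vectors $v_1,\ldots,v_q$ are independent modulo $\fm$. Hence some $q\times q$ minor of their coordinate matrix is a unit of $\cO$. Let $\Sigma$ be the corresponding set of coordinates. Then $H$ projects onto $\cO^\Sigma$.
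\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Let $\theta$ be a simple root of $R(G,y)$. Then $\theta\in\Omega_G$, the triple $(s,G,\theta)$ is an $\Omega$-point of $Y$, and $D^I\theta=y_I(s,G,\theta)$. Suppose that $\deg((TP)(G)-\theta)<L\delta$. By \eqref{eq:jet},
$$M(P)-e^{-L}\jet(\theta)=e^{-L}\jet\bigl((TP)(G)-\theta\bigr)\in\fm J_\cO.$$
Take $\Sigma$ as in Lemma \ref{lem:onto}. By linearity, $M_\Sigma(V_d(\fm))\supset\fm^\Sigma$. So there is $P^*\in V_d(\fm)$ such that $M(P-P^*)$ and $e^{-L}\jet(\theta)$ have the same coefficient of $z^I$ for each $I\in\Sigma$. This says that
$$\partial^I\bigl(T(P-P^*)\bigr)(G)=y_I(s,G,\theta)\qquad(I\in\Sigma),$$
which is condition (ii). Condition (i) holds because $M_\Sigma$ is surjective. Hence $(s,G,\theta,P-P^*)\in W_\Sigma(\Omega)$, and so $(b,P-P^*)\in Z(\Omega)$.

Let $\Phi$ be a polynomial function on $V_d$, defined over $\K$, that vanishes on the fibre of $Z$ over $b$. Then $\Phi(P)=\Phi(P)-\Phi(P-P^*)\in\K\cap\fm=\{0\}$. Therefore $(b,P)\in Z$, contrary to the hypothesis.
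\end{proof}

\section{A $3$-parabolic automorphism that is not co-tame}\label{sec:example}

We now construct a free automorphism that is both $4$-elementary and $3$-parabolic. Its two middle factors are not general, so Theorem \ref{mt3} does not apply. However, all links will be affine, and this allows a direct argument.

\begin{theorem}\label{thm:example}
Let $n\ge3$ and $P_2=P_3=x_{n-1}^{10}$. For general $P_1,P_4\in V_{16}$, the automorphism
$$\phi=\ep_{P_1}\,\pi\,\ep_{P_2}\,\pi\,\ep_{P_3}\,\pi\,\ep_{P_4}$$
is free.
\end{theorem}

For $Q\in\K[x']$ and $v\in\K^k\pri\{0\}$, let $\deg_vQ$ be the degree of $Q(x'+yv)$ in the variable $y$.

\begin{lemma}\label{lem:dir}
For general $P_1,P_4\in V_{16}$, we have
$$\deg_v\bigl(P_i-cP_j(\sigma)\bigr)\ge9$$
for all $i,j\in\{1,4\}$, $c\in\K$, $\sigma\in\Af_k(\K)$ and $v\ne0$, except when $i=j$ and $(\sigma,c)=(\id,1)$.
\end{lemma}
\begin{proof}
We count dimensions over an algebraic closure of $\K$. The triples $(\sigma,c,[v])$ form a variety of dimension $(k^2+k)+1+(k-1)=k(k+2)$. For each triple, the pairs $(P_1,P_4)$ violating the inequality form a linear subspace. It suffices to show that its codimension exceeds $k(k+2)$. We have
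$$\binom{k+7}{7}\ge\binom{k+5}{5}>2k(k+2).$$
The second inequality reads $21>16$ for $k=2$. For $k\ge3$ it follows from $(k+3)(k+4)(k+5)>240$.

If $i\ne j$, or if $i=j$, $\sigma=\id$ and $c\ne1$, the codimension is that of $\{Q\in V_{16}\mid\deg_vQ\le8\}$ in $V_{16}$. Counting monomials in coordinates adapted to $v$, we find $\binom{k+7}{7}$.

Otherwise $i=j$ and $\sigma_l\ne x_l$ for some $l$. Put $Tf=f-cf(\sigma)$ and $C=\{f\in V_{16}\mid\deg_vTf\le8\}$. The $f\in V_{15}$ with $f\in C$ and $x_lf\in C$ form a subspace of $V_{15}$ of codimension at most $2\codim C$. They all satisfy $\deg_vf\le9$, because $(x_l-\sigma_l)f=T(x_lf)-\sigma_lTf$. Hence $2\codim C\ge\binom{k+5}{5}$.
\end{proof}

Call $F\in\GA_n(\K)$ \emph{steep} if $\deg F_n\ge9\,\delta(F)$. For an affine map $h$ that is not parabolic, let $v(h)\ne0$ be the vector of coefficients of $x_n$ in its first $k$ components.

\begin{lemma}\label{lem:steep}
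Let $h$ be affine and not parabolic. Let $\psi=(\sigma,ax_n+Q)$ be parabolic, with $\sigma$ affine, $\deg Q\le16$ and $\deg_{v(h)}Q\ge9$. If $F$ is steep, then so is $\psi hF$, and $\delta(\psi hF)\ge9\,\delta(F)$.
\end{lemma}
\begin{proof}
Put $D=\deg F_n$. Since $D>\delta(F)$, $v(h)\ne0$ and $\sigma$ is affine, we have $\delta(\psi hF)=\delta(hF)=D$.

The last component of $\psi h$ has degree at most $16$. By the chain rule, its degree in $x_n$ is $p=\deg_{v(h)}Q\ge9$. Write it as $\sum_{j\le p}f_j(x')x_n^j$ and substitute $F$. The term $j=p$ has degree at least $pD$, because $f_p(F_1,\ldots,F_k)$ is a nonzero polynomial. A term with $j<p$ has degree at most
$$jD+\frac{16-j}{9}D\le(p-1)D+\frac{17-p}{9}D<pD.$$
So the last component of $\psi hF$ has degree at least $9D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $P_1,P_4$ as in Lemma \ref{lem:dir}, and suppose that $\phi$ is not free. Lemma \ref{lem:normal}, with $g_0=g_4=\id$ and $g_1=g_2=g_3=\pi$, gives a relation \eqref{eq:rel}. Here $\chi=\beta=\tilde\beta=\pi$ and $\gamma=\alpha$. All links are affine, and each block is $\psi_j=(\sigma,ax_n+Q)$ with $\sigma$ affine and $\deg Q\le16$. We check that $\deg_{v(h_j)}Q\ge9$, where $h_j$ is the link to the right of $\psi_j$.

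\medskip\noindent\textbf{Case 1:} the block is $\ep$, $\tilde\ep^{-1}$ or $\ep\gamma\tilde\ep^{-1}$. Up to a nonzero scalar and a summand of degree at most one, $Q$ is one of the polynomials covered by Lemma \ref{lem:dir}.

\medskip\noindent\textbf{Case 2:} the block is $\eta$ or $\tilde\eta^{-1}$. Then $Q=\pm x_k^{10}$. The link $h_j$ is either $\pi$ or, in (J3), a map $\gamma^*\in\pi E\pi$, which changes only $x_k$. In both cases $v(h_j)$ is a multiple of the $k$-th basis vector, so $\deg_{v(h_j)}Q=10$.

\medskip\noindent\textbf{Case 3:} the block is $\eta\gamma^*\eta^{-1}$, as in (J4). Then $h_j=\pi$. The map $\gamma^*\in\pi E\pi$ is parabolic and nontrivial, so it adds to $x_k$ a nonzero $\ell\in\K[x_1,\ldots,x_{k-1}]$. Thus $Q=\pm((x_k+\ell)^{10}-x_k^{10})$, which has degree $9$ in $x_k$.

\medskip
Apply the left side of \eqref{eq:rel} to the steep map $F=\ep_{x_1^9}$. Lemma \ref{lem:steep} gives $\delta(F)\ge9^q\delta(F)$, a contradiction.
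\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1}]
The positive statements follow from Theorem \ref{thm:known}(a) and (b). The map $\phi$ of Theorem \ref{thm:example} is neither affine nor co-tame, by Lemma \ref{lem:free}. It is $4$-elementary, hence $4$-triangular.

The middle part $\pi\ep_{P_2}\pi\ep_{P_3}\pi$ of $\phi$ changes only $x_{n-1}$ and $x_n$, and replaces them by polynomials in $x_{n-1},x_n$. Since $n\ge3$, its conjugate by the transposition of $x_1$ and $x_n$ is parabolic. So $\phi$ is also $3$-parabolic. Inserting identity factors gives all larger values of $m$.
\end{proof}

\begin{remark}
This also settles mixed products, in which each of the $m$ factors is prescribed to be triangular or parabolic. All non-affine products of a given type are co-tame exactly when $m\le2$, or $m=3$ and the middle factor is prescribed to be triangular.

Indeed, the outer factors in our $3$-parabolic expression for $\phi$ are triangular, so $\phi$ rules out every other type with $m\ge3$. The remaining case is the argument of \cite{EL2}. Up to affine factors, the product is $g=\psi_1\alpha_1\tau\alpha_2\psi_2$ with $\psi_1,\psi_2$ parabolic, $\tau$ triangular and $\alpha_1,\alpha_2$ linear. Each $g^{-1}\ep_cg$ with $c\in\K$ has the form in Theorem \ref{thm:known}(d). If one of them is not affine, it is co-tame, and so is $g$. Otherwise Theorem \ref{thm:known}(c) applies.
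\end{remark}

\end{document}
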